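\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cd}{\mathcal{C}^\dagger}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Area}{Area}

\title{Rotation sets and translation lengths in finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By \cite{BHMMW}, a torus homeomorphism $f$ isotopic to the identity has positive translation length $|f|$ on the fine curve graph exactly when its rotation set has non-empty interior. We sharpen this criterion to a formula. In all sufficiently large cyclic covers in a given direction, the translation length of such a map is equal to the lattice width of its rotation set. If the rotation set is centrally symmetric and not a parallelogram, equality holds in all but finitely many finite covers.

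The formula can fail without passing to a cover, even for maps close to the identity. We also show that the rotation set has area at least $\frac38|f|^2$, and that this constant is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{fine curve graph} $\cd(T)$ of the torus $T=\RR^2/\ZZ^2$, introduced in \cite{BHW}, is a Gromov hyperbolic graph on which $\Homeo(T)$ acts by isometries. Bowden, Hensel, Mann, Militon and Webb \cite[Theorem~1.3]{BHMMW} proved that $f\in\Homeo_0(T)$ has positive asymptotic translation length $|f|$ if and only if its rotation set $\rho(f)$ has non-empty interior. They also bounded the area of $\rho(f)$ from below by $\frac{\sqrt3}{8}|f|^2$.

Guih\'eneuf and Militon then characterised the elliptic elements \cite{GM1} and extended the hyperbolicity criterion to higher genus \cite{GM2}. Hensel and Le~Roux \cite{HL} showed that the attracting fixed point of $f$ at infinity determines $\rho(f)/|f|$ up to translation, and computed translation lengths in examples. Fanoni, Hensel and Le~Roux \cite{FHL} expressed $|f|$ as a supremum of translation lengths of mapping classes of punctured tori.

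In this paper, we ask to what extent the \emph{value} of $|f|$ can be read off from $\rho(f)$.

\subsection{A formula for the translation length}
The \emph{lattice width} of a compact convex set $K\subset\RR^2$ with respect to a lattice $L$ is the infimum of the lengths of the intervals $\eta(K)$, over non-zero linear forms $\eta$ that are integral on $L$. Write $w(f)$ for the lattice width of $\rho(f)$ with respect to $\ZZ^2$. The inequality
\[ |f|\leq w(f) \]
is implicit in \cite{BHMMW}. A reverse inequality $|f|\geq c\min\{w(f),1\}$, with a small universal constant $c$, can be deduced from standard results on periodic orbits and curve graphs. We believe this has been noticed before, and we do not use it.

Fix a lift $F\colon\RR^2\to\RR^2$ of $f$. For each subgroup $L\subset\ZZ^2$ of finite index, $F$ induces a homeomorphism $f_L$ of the cover $T_L=\RR^2/L$. Let $w(f_L)$ be the lattice width of $\rho(F)$ with respect to $L$, and let $A(f_L)=\Area\rho(F)/[\ZZ^2:L]$. These are the lattice width and the area of the rotation set of $f_L$.

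\begin{theorem}[Translation length in covers]\label{thm:main}
Suppose $f\in\Homeo_0(T)$ has rotation set with non-empty interior. There is a constant $C=C(f)$ such that for every finite cover, writing $w=w(f_L)$ and $A=A(f_L)$, we have
\[ \frac1w\ \leq\ \frac1{|f_L|}\ \leq\ \max\left\{\frac1w,\ \frac1{2w}+\frac w{4A}+C\right\}. \]
In particular, for each $\epsilon>0$, all but finitely many of the covers with $A\geq(\frac12+\epsilon)w^2$ satisfy $|f_L|=w(f_L)$.
\end{theorem}

The area condition is mild, since $A\geq\frac38w^2$ for every convex body.

\begin{corollary}[Exact formula]\label{cor:main}
Suppose $f\in\Homeo_0(T)$ has rotation set with non-empty interior.
\begin{enumerate}
\item Let $a,b$ be a basis of $\ZZ^2$, let $L_n=\ZZ a+n\ZZ b$, and let $w_a$ be the length of the image of $\rho(f)$ under $\det(a,\cdot)$. For all large $n$,
\[ |f_{L_n}|=w(f_{L_n})=w_a/n. \]
\item If $\rho(f)$ is centrally symmetric, then $|f_L|/w(f_L)\to1$ as the index of $L$ tends to infinity. If moreover $\rho(f)$ is not a parallelogram, then $|f_L|=w(f_L)$ for all but finitely many $L$.
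\item In all cases, $\liminf|f_L|/w(f_L)\geq\frac9{10}$ as the index tends to infinity.
\end{enumerate}
\end{corollary}

By (1), the translation lengths of the lifts of $f$ determine the width of $\rho(f)$ in every direction, and hence the difference body $\rho(f)-\rho(f)$.

\subsection{Optimal bounds}
Our next result gives the best constant in the area bound of \cite[Proposition~5.2]{BHMMW}. The substance is in the optimality.

\begin{theorem}[Area bound]\label{thm:area}
Every $f\in\Homeo_0(T)$ satisfies $\Area\rho(f)\geq\frac38|f|^2$. The constant $\frac38$ cannot be increased.
\end{theorem}

One might hope that $|f|=w(f)$ for all $f$ close to the identity, with no need for covers. This is false, by a factor approaching two.

\begin{proposition}\label{prop:half}
For each integer $k\geq3$ there is $f\in\Homeo_0(T)$, within $\sqrt2/k$ of the identity, with $w(f)\geq2/k$ and $|f|\leq1/(k-2)$.
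\end{proposition}

\subsection{Methods and related work}
Every long arc in the plane contains a \emph{stable} or an \emph{unstable} subarc. We show that unstable arcs spread at exactly the speed prescribed by the rotation set, up to a bounded delay. We then follow an unstable arc along a path in $\cd(T_L)$, in the spirit of the nesting lemma of Masur and Minsky \cite{MM}. The time that this takes is controlled by a statement about lattice points in convex bodies.

The spreading estimate builds on Handel's global shadowing \cite{Handel}. It is related to results of Boyland \cite{Boyland} on transitivity in abelian covers, of Addas-Zanata \cite{AZ} on invariant manifolds, and of Garc\'ia-Sassi and Tal \cite{GST} on expansive factors. The lattice point statement is proved by Reider's method \cite{Reider}, in the form due to Sakai \cite{Sakai2}. Convex geometry has also been used to estimate translation lengths of mapping classes in fibred cones \cite{BSW,Strenner}.

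\subsection{Further questions}
We do not know whether $|f_L|/w(f_L)\to1$ for every $f$ whose rotation set has interior. Only covers with $\frac38\leq A/w^2<\frac12$ are in question. Proposition~\ref{prop:triangle} gives a positive answer for a sequence of covers with the extreme value $\frac38$. We also do not know the lower limit of $|f|/w(f)$ as $w(f)\to0$. By Proposition~\ref{prop:half} it is at most $\frac12$.

\subsection{Outline}
Section~\ref{sec:background} collects the results that we quote. Section~\ref{sec:arcs} treats stable and unstable arcs, and Section~\ref{sec:lattice} treats lattice points. In Section~\ref{sec:estimates} we combine these to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Theorem~\ref{thm:area} and Proposition~\ref{prop:half} are proved in Section~\ref{sec:optimal}.

\section{Background}\label{sec:background}

\subsection{Rotation sets}
The rotation set $\rho(F)$ consists of the limits of sequences $(F^{n_i}(x_i)-x_i)/n_i$ with $n_i\to\infty$. It satisfies $\rho(F^q-u)=q\rho(F)-u$ for $q\geq1$ and $u\in\ZZ^2$. Let $Q=[0,1]^2$. Misiurewicz and Ziemian \cite{MZ} proved that $\rho(F)$ is compact and convex, and that it is the Hausdorff limit of $\frac1nF^n(Q)$. They also proved that the convex hull of $F^n(Q)$ lies within $\sqrt2$ of $F^n(Q)$ \cite[Lemma~3.3]{MZ}. Since $n\rho(F)$ lies in the convex hull of the vectors $F^n(z)-z$ with $z\in Q$, it follows that
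\begin{equation}\label{eq:MZ}
\text{every point of $n\rho(F)$ is within distance $3$ of $F^n(Q)$.}
\end{equation}

\begin{theorem}[Llibre--MacKay \cite{LM}]\label{thm:LM}
If $\rho(f)$ has non-empty interior, then $f$ is isotopic, relative to some finite invariant set, to a pseudo-Anosov map.
\end{theorem}

\begin{theorem}[Kwapisz \cite{Kwapisz}]\label{thm:Kwapisz}
Every convex polygon with rational vertices is the rotation set of a lift of some $f\in\Homeo_0(T)$.
\end{theorem}

\subsection{Curves}
A \emph{curve} is an essential simple closed curve. The vertices of $\cd(T)$ are the curves on $T$. Two of them are adjacent if they are disjoint, or meet in a single point where they cross. Thus adjacent isotopic curves are disjoint. We write $d^\dagger$ for the path metric and $|f|=\lim\frac1nd^\dagger(\alpha,f^n\alpha)$.

\begin{lemma}\label{lem:upper}
Every $f\in\Homeo_0(T)$ satisfies $|f|\leq w(f)$.
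\end{lemma}

\begin{proof}
Let $\eta\colon\ZZ^2\to\ZZ$ be surjective, and let $\alpha$ be the curve whose lifts are the lines $\eta=k$, $k\in\ZZ$. By \cite[Lemma~4.5]{BHMMW}, $d^\dagger(\alpha,f^n\alpha)$ is at most one more than the number of these lines met by a lift of $f^n\alpha$. That number is at most $n\cdot\mathrm{length}\,\eta(\rho(F))+o(n)$.
\end{proof}

Replacing $F$ by $F^q-u$ replaces $f_L$ by the product of $f_L^q$ and a commuting deck transformation of finite order. This multiplies $|f_L|$ and $w(f_L)$ by $q$, and $A(f_L)$ by $q^2$. So in proving Theorem~\ref{thm:main} and Corollary~\ref{cor:main} we may assume that $0$ is an interior point of $\rho(F)$.

\subsection{Convex bodies}
Let $K$ be a planar convex body with area $A$ and lattice width $w$ with respect to $\ZZ^2$. Fejes T\'oth and Makai \cite{FTM} proved that
\begin{equation}\label{eq:FTM}
A\geq\tfrac38w^2.
\end{equation}
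In particular, $w(f_L)\to0$ as the index of $L$ tends to infinity. Hurkens \cite{Hurkens} proved that $K$ meets $\ZZ^2$ if $w>1+2/\sqrt3$. Finally, if $K=-K$ and $K^\circ$ is the polar body, then Mahler's inequality states that $\Area K\cdot\Area K^\circ\geq8$, with equality only for parallelograms (see \cite{Reisner}).

\section{Stable and Unstable Arcs}\label{sec:arcs}

In this section and in Section~\ref{sec:estimates}, $F$ is a lift of $f\in\Homeo_0(T)$ and $K=\rho(F)$ contains $0$ in its interior. We put $\|z\|=\min\{s\geq0:z\in sK\}$. This function is subadditive and comparable to the Euclidean norm. Distances, diameters and the balls $B_r$ about $0$ in $\RR^2$ are Euclidean.

\subsection{Definitions}
By Theorem~\ref{thm:LM}, $f$ is isotopic to a pseudo-Anosov map $\varphi$ relative to a finite set $P$. Give $T$ the singular flat metric in which $\varphi$ stretches the horizontal foliation by $\lambda>1$ and contracts the vertical one by $1/\lambda$. Points of $P$ count as singular. Lifting the isotopy from $F$ gives a lift $\Phi$ of $\varphi$ that commutes with $\ZZ^2$.

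The map $\Phi$ induces a pseudo-Anosov map of every $T_L$, so the foliations are minimal there \cite{FLP}. Hence, given a flat rectangle in $T_L$, every sufficiently long non-singular horizontal or vertical segment crosses it from side to side.

Let $H$ be the universal cover of the orbifold $T$ with cone points of order $3$ at $P$. Let $\pi\colon H\to\RR^2$ be the induced branched cover and $G_0$ its deck group. The lifted flat metric $d$ on $H$ is CAT(0), and cone points of angle greater than $2\pi$ are coarsely dense. A leaf is \emph{regular} if it contains no singular point. Such a leaf is a geodesic line separating $H$.

Let $d_h(x,y)$ and $d_v(x,y)$ be the least horizontal and vertical variation of a path from $x$ to $y$. Both are realised by the geodesic, and $\max\{d_h,d_v\}\leq d\leq d_h+d_v$.

Lifting the isotopy again gives lifts $\hat f,\hat\varphi$ of $F,\Phi$ to $H$, and a constant $c$ with $d(\hat f^{\pm1}x,\hat\varphi^{\pm1}x)\leq c$ for all $x$. Put $B=c\lambda/(\lambda-1)$. Summing geometric series gives, for $n\geq0$,
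\begin{equation}\label{eq:shadow}
d_h(\hat f^nx,\hat\varphi^nx)\leq B\lambda^n,\qquad d_v(\hat f^nx,\hat\varphi^nx)\leq B.
\end{equation}
The same holds for the inverse maps with $d_h$ and $d_v$ exchanged.

\begin{definition}
An arc in $\RR^2$ is \emph{unstable} if it has a lift to $H$ of diameter at most $4B+4$ whose endpoints are at $d_h$-distance at least $2B+2$. It is \emph{stable} if the same holds with $d_v$ in place of $d_h$.
\end{definition}

Both notions are invariant under $\ZZ^2$, and leaf segments show that both kinds of arc exist. Fix $D$ such that subsets of $H$ of diameter at most $4B+4$ project to sets of diameter less than $D$. Stable and unstable arcs then have diameter less than $D$.

\begin{lemma}\label{lem:dichotomy}
Let $x$ be a point of an arc in $\RR^2$ of diameter at least $D$. Then the arc has a stable or an unstable subarc contained in the $D$-neighbourhood of $x$.
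\end{lemma}

\begin{proof}
Take a subarc through $x$ of diameter $D$. A lift of it has diameter greater than $4B+4$. A minimal subarc of this lift of diameter $4B+4$ has its endpoints at distance $4B+4$. Now use $d\leq d_h+d_v$.
\end{proof}

\subsection{The speed of an unstable arc}
The goal of this section is the following estimate.

\begin{proposition}\label{prop:speed}
There is $C_0>0$ with the following property. Let $\sigma$ be unstable, $\tau$ stable, $x\in\sigma$ and $y\in\tau$. Then $F^n(\sigma)$ meets $\tau$ for every integer $n\geq\|y-x\|+C_0$.
\end{proposition}

We deduce it from a local version, whose proof we postpone.

\begin{lemma}\label{lem:local}
Given $r>0$, for all large $N$ there is $v_N\in\ZZ^2$ such that $F^N(\sigma)$ meets $\tau+v_N$ whenever $\sigma$ is an unstable arc and $\tau$ is a stable arc, both meeting $B_r$.
\end{lemma}

\begin{corollary}\label{cor:growth}
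Given $R>0$, for all large $M$ the sets $F^M(\sigma)$ and $F^{-M}(\tau)$ have diameter greater than $R$ for all unstable $\sigma$ and all stable $\tau$.
\end{corollary}

\begin{proof}
Translate $\sigma$ to meet $Q$. Fix a stable arc $\tau_0$ and an integer $k>R+D$. Apply Lemma~\ref{lem:local} to both $\tau_0$ and $\tau_0+(k,0)$, with $r$ large. The argument for $\tau$ is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:speed} given Lemma~\ref{lem:local}]
We may assume $x\in Q$. Fix an integer $k>D$, and fix $N$ and $v=v_N$ as in Lemma~\ref{lem:local} for $r=D+2$. Let $M\geq M_0$, where $M_0$ is the threshold in Corollary~\ref{cor:growth} for $R=k$.

Take $z\in Q$, and let $I$ be the segment from $F^M(z)$ to $F^M(z)+(k,0)$. The arc $F^{-M}(I)$ joins $z$ to $z+(k,0)$, so it has a stable or unstable subarc $\tau'$ within $D$ of $z$. Since $F^M(\tau')\subset I$, this subarc is not unstable. So $\tau'$ is stable, and $F^N(\sigma)$ meets $\tau'+v$. Hence $F^{M+N}(\sigma)$ meets $I+v$. By \eqref{eq:MZ}, the arc $F^{M+N}(\sigma)$ therefore passes within a constant distance $R_1$ of every point $u\in MK$.

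For each such $u$, this arc has a stable or unstable subarc $\sigma'$ within $R_1+D$ of $u$. Since $F^{-M-N}(\sigma')\subset\sigma$, this subarc is not stable, so it is unstable.

Now fix $N'$ and $v'$ as in Lemma~\ref{lem:local} for $r=R_1+D+1$, and choose $u\in\ZZ^2$ within $1$ of $y-v'$. If $M\geq\max\{M_0,\|u\|\}$, the lemma applies to $\sigma'-u$ and $\tau-u-v'$. It shows that $F^{M+N+N'}(\sigma)$ meets $\tau$. As $\|u\|$ exceeds $\|y-x\|$ by at most a constant, we are done.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:local}}
We first treat the map $\Phi$. Let $R\subset\RR^2$ be a lift of a small non-singular flat rectangle in $T$. Let $V_n$ be the set of $v\in\ZZ^2$ such that $\Phi^n$ takes every horizontal segment crossing $R$ to a segment crossing $R+v$. Then $V_n+V_m\subset V_{n+m}$.

\begin{claim}\label{claim:box}
Given a finite set $Y\subset\ZZ^2$, the set $V_n$ contains a translate of $Y$ for all large $n$.
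\end{claim}

\begin{proof}
Let $L$ have finite index. For large $n$ the rectangle $\Phi^n(R)$ is long and thin. By minimality in $T_L$, its central leaf crosses the middle third of some $R+v$, with $v$ in any prescribed coset of $L$. So $V_n$ meets every coset of $L$ for all large $n$.

Taking $L=2\ZZ^2$, we find $n_1$ such that the differences of elements of $V_{n_1}$ generate a subgroup $L_1$ of finite index. Taking $L=L_1$, we find $n_2$ such that the differences of elements of $V_{n_1+n_2}$ generate $\ZZ^2$. A sum of several copies of this set contains a translate of $\{0,e_1\}$ and a translate of $\{0,e_2\}$. A sum of more copies contains a translate of $Y$. The claim follows, since $V_n\neq\emptyset$ for all large $n$.
\end{proof}

Consider $a,b\in H$ with $d(a,b)\leq4B+4$ and $d_h(a,b)\geq2B+2$. A \emph{core} for $(a,b)$ is a compact non-singular horizontal segment $s$ such that
\begin{enumerate}
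\item $d_h(a,s)>B$ and $d_h(b,s)>B$,
\item every regular vertical leaf through $s$ separates $a$ from $b$, and
\item $s$ lies in the open ball of radius $4B+5$ about $a$.
\end{enumerate}
A short horizontal segment through a suitable point of the geodesic from $a$ to $b$ is a core. A core for $(a,b)$ is also a core for all nearby pairs. By compactness, there is a finite family of segments $s$ whose $G_0$-translates provide cores for the endpoints of the lifts of all unstable arcs meeting $B_r$. In the same way, there is a finite family of vertical cores $t$ for the stable arcs meeting $B_r$. Write $s^\circ$ and $t^\circ$ for the middle thirds.

Fix $n_0$ such that each $\Phi^{n_0}(\pi s^\circ)$ crosses some $R+u(s)$ and each $\Phi^{-n_0}(\pi t^\circ)$ crosses some $R+u(t)$. For large $N$, Claim~\ref{claim:box} gives $v_N$ with $v_N+u(t)-u(s)\in V_{N-2n_0}$ for all $s$ and $t$. Then $\Phi^{N-n_0}(\pi s^\circ)$ crosses $R+u(t)+v_N$ horizontally, and so
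\[ \Phi^N(\pi s^\circ)\cap(\pi t^\circ+v_N)\neq\emptyset\qquad\text{for all $s$ and $t$.} \]

Now let $\sigma$ and $\tau$ be as in the lemma. By the above, we can choose lifts $\hat\sigma$ of $\sigma$ and $\hat\tau$ of $\tau+v_N$, with cores $s$ and $t$, so that $\hat\varphi^N(s^\circ)$ meets $t^\circ$. Write $N=n+n'$ with $n=\lfloor N/2\rfloor$, and let $y$ be the point where $\hat\varphi^n(s^\circ)$ crosses $\hat\varphi^{-n'}(t^\circ)$.

Fix $B'>B+1$ so large that $H$ contains no flat rectangle with both sides longer than $B'$. If $N$ is large, there are regular vertical leaves $\ell_1,\ell_3$ that cross $\hat\varphi^n(s)$ on opposite sides of $y$, at distance greater than $B'$ from $y$. Likewise there are regular horizontal leaves $\ell_2,\ell_4$ crossing $\hat\varphi^{-n'}(t)$.

These four lines are pairwise disjoint. For example, if $\ell_1$ met $\ell_2$, we would obtain a right-angled quadrilateral with a corner at $y$. By Gauss--Bonnet it would bound a flat rectangle, contrary to the choice of $B'$. So the four lines bound a region containing $y$, in the cyclic order $\ell_1,\ell_2,\ell_3,\ell_4$.

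Let $a,b$ be the endpoints of $\hat\sigma$. Each of $\ell_1,\ell_3$ separates $\hat\varphi^na$ from $\hat\varphi^nb$ and is at $d_h$-distance greater than $B\lambda^n$ from both. By \eqref{eq:shadow}, it also separates $\hat f^na$ from $\hat f^nb$. Moreover, every point of $\hat f^n(\hat\sigma)$ is at $d_v$-distance at most $B+(8B+9)\lambda^{-n}$ from $y$, which is less than $B'$ for large $N$.

Thus $\hat f^n(\hat\sigma)$ meets $\ell_1$ and $\ell_3$ and misses $\ell_2$ and $\ell_4$. Symmetrically, $\hat f^{-n'}(\hat\tau)$ meets $\ell_2$ and $\ell_4$ and misses $\ell_1$ and $\ell_3$. These two arcs must therefore intersect. Projecting to $\RR^2$, we see that $F^N(\sigma)$ meets $\tau+v_N$. All the lower bounds on $N$ were independent of $\sigma$ and $\tau$. \qed

\section{Lattice Points in Convex Bodies}\label{sec:lattice}

This section, including its notation, is independent of the previous one.

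\begin{proposition}\label{prop:lines}
Let $\Omega\subset\RR^2$ be a convex body with area $A$ and lattice width $w$ with respect to $\ZZ^2$. Let $m$ be an integer with
\[ 1\leq m<w-\frac{w^2}{2A}. \]
Then for every primitive $a\in\ZZ^2$, at least $m$ lines parallel to $a$ contain a point of $\Omega\cap\ZZ^2$.
\end{proposition}

We use three facts about $\QQ$-divisors on a smooth complex projective surface $Y$. See \cite{Lazarsfeld} for the first two and \cite[Theorem~5.1]{Sakai1} for the third.
\begin{description}
\item[Hodge index] If $M^2>0$, then $M^2\,\Delta^2\leq(M\cdot\Delta)^2$ for every $\Delta$.
\item[Zariski decomposition] If $G^2>0$ and $G$ has positive intersection with a nef divisor, then $G=P+N$ with $P$ nef, $N$ effective, $P\cdot N=0$ and $P^2\geq G^2$.
\item[Vanishing] If $P$ is nef and $P^2>0$, then $H^1(Y,K_Y+\lceil P\rceil)=0$.
\end{description}

\begin{proof}[Proof of Proposition~\ref{prop:lines}]
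Shrinking $\Omega$ slightly, we may assume that it is a rational polygon. We may also assume that $a=(1,0)$. Since $w>m+w^2/(2A)\geq2\sqrt{mw^2/(2A)}$, we have $A>2m$.

Let $X$ be a smooth projective toric surface whose fan refines the normal fan of $\Omega$. Let $M$ be the nef $\QQ$-divisor, supported on the toric boundary, whose polygon is $\Omega$. We refer to \cite{Fulton} for the following standard facts.

First, $M^2=2A>4m$. Second, the sections of $\mathcal L=K_X+\lceil M\rceil$ are spanned by the monomials $x^iy^j$ with $(i,j)$ in the interior of $\Omega$. Third, suppose an irreducible curve $Z$ meets the open torus. Then $M\cdot Z$ is the mixed area of $\Omega$ and the Newton polygon of $Z$. This polygon contains a lattice segment, so monotonicity of mixed area gives
\begin{equation}\label{eq:degree}
M\cdot Z\geq w.
\end{equation}

Let $p=(1,1)$, and let $Z_0$ be the closure of the curve $x=1$. The monomial $x^iy^j$ restricts to $y^j$ on $Z_0$. So it suffices to show that sections of $\mathcal L$ realise all jets of order $m-1$ along $Z_0$ at $p$.

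Let $\beta\colon Y\to X$ be obtained by blowing up $m$ times, each time at the point over $p$ on the strict transform of $Z_0$. Let $E_1,\dots,E_m$ be the total transforms of the exceptional curves, and let $E=\sum E_i$. Then $E_i\cdot E_j=-\delta_{ij}$ and $K_Y=\beta^*K_X+E$.

The divisor $G=\beta^*M-2E$ satisfies $G^2=M^2-4m>0$ and $G\cdot\beta^*M>0$. Write its Zariski decomposition as
\[ P=\beta^*P_0-\sum c_iE_i,\qquad N=\beta^*N_0-\sum(2-c_i)E_i, \]
where $M=P_0+N_0$ and $N_0$ is effective. Put $q=P_0^2$, $r=P_0\cdot N_0$ and $s=\sum c_i^2$. From $P^2>0$ and $P\cdot N=0$ we get
\[ q>s,\qquad r=\sum c_i(2-c_i)\leq m. \]
Also $q+r=\beta^*M\cdot P\geq0$, and the Hodge index theorem gives $M^2\leq(q+r)^2/q$.

We claim that $q>r$. Otherwise $0<s<q\leq r$. The function $\xi\mapsto(\xi+r)^2/\xi$ decreases on $(0,r]$, so
\[ M^2\leq\frac{(s+r)^2}s=\frac{4(\sum c_i)^2}{\sum c_i^2}\leq4m, \]
a contradiction. Hence $M^2<2(q+r)$. This means that $\delta=M\cdot N_0=M^2-(q+r)$ is less than $M^2/2$. By the Hodge index theorem again,
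\[ \delta-\frac{\delta^2}{M^2}\leq\delta-N_0^2=r\leq m<w-\frac{w^2}{M^2}. \]
Since $\xi-\xi^2/M^2$ increases on $[0,M^2/2]$, we conclude that $\delta<w$. By \eqref{eq:degree}, every component of $N_0$ through $p$ has coefficient less than $1$.

Let $\Delta=\lceil G\rceil-\lceil P\rceil$, an effective integral divisor. By what we have just shown, each of its components either lies in $\beta^{-1}(p)$ or is disjoint from it. We have $K_Y+\lceil P\rceil=\beta^*\mathcal L-E-\Delta$. So, by vanishing, every section of $\beta^*\mathcal L$ on the subscheme $E+\Delta$ extends to $Y$.

Given a germ $g$ of a section of $\mathcal L$ at $p$, extend the section that equals $\beta^*g$ on the part of $E+\Delta$ over $p$ and is zero elsewhere. This gives $g'\in H^0(X,\mathcal L)$ such that $\beta^*(g'-g)$ vanishes on $E$. The strict transform of $Z_0$ meets $E$ at one point, with multiplicity $m$. Thus $g'-g$ vanishes to order at least $m$ along $Z_0$ at $p$, as required.
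\end{proof}

\begin{remark}
For $m=2$, the proposition and \eqref{eq:FTM} show that a convex body of lattice width greater than $\frac{10}3$ contains three non-collinear lattice points. This is the sharp constant found by Codenotti, Hall and Hofscheier \cite{CHH}.
\end{remark}

\section{Distance Estimates}\label{sec:estimates}

We return to the setting of Section~\ref{sec:arcs}. Given a path $\gamma_0,\dots,\gamma_N$ in $\cd(T_L)$ and $t\in\ZZ$, let $\Gamma_i^t\subset\RR^2$ be the full preimage of $f_L^t(\gamma_i)$. This is a disjoint union of lines, and $F(\Gamma_i^t)=\Gamma_i^{t+1}$. Constants called \emph{uniform} depend on $F$, but not on $L$ or on the path.

\subsection{Following an unstable arc along a path}

\begin{lemma}\label{lem:ends}
For each curve $\alpha$ on $T_L$ there is $t_\alpha\in\ZZ$ such that, for all $t\geq t_\alpha$, the preimage of $f_L^t(\alpha)$ contains no stable arc and the preimage of $f_L^{-t}(\alpha)$ contains no unstable arc.
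\end{lemma}

\begin{proof}
Suppose that the preimage of $f_L^{-t}(\alpha)$ contains an unstable arc $\sigma$. Then $F^t(\sigma)$ lies in one lift of $\alpha$, hence in a strip of width independent of $t$. By Proposition~\ref{prop:speed}, it meets the translates of a fixed stable arc by all integer vectors in a ball whose radius grows linearly in $t$. This bounds $t$. The other statement is symmetric.
\end{proof}

The next lemma deals with the crossing point of two adjacent curves. Put $r=2D+2$, and call $L$ \emph{large} if its index exceeds $16r^2$.

\begin{lemma}\label{lem:avoid}
There are uniform integers $M$ and $C_1$ such that the following holds for large $L$. Let $i<N$, let $\sigma\subset\Gamma_i^t$ be unstable, and let $x\in\sigma$.
\begin{enumerate}
\item There is an unstable arc in $\Gamma_i^{t+M}$, within $2r$ of $x$, which is disjoint from $\Gamma_{i+1}^{t+M}$.
\item If $\tau\subset\Gamma_{i+1}^{t'}$ is stable and $y\in\tau$, then $t'-t<\|y-x\|+C_1$.
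\end{enumerate}
\end{lemma}

\begin{proof}
Choose $M$ so that $M\geq\|z\|+C_0$ for all $z\in B_{r+1}$, and so that Corollary~\ref{cor:growth} holds with $R=D$. The set $Z=\Gamma_i^{t+M}\cap\Gamma_{i+1}^{t+M}$ is empty or a coset of $L$. As $L$ is large, the points of $Z$ within $2r$ of $x$ are collinear. So there is a point $x'$ at distance $r$ from $x$ and at distance at least $r$ from $Z$.

Take a stable arc passing within $1$ of $x'$. By Proposition~\ref{prop:speed}, $F^M(\sigma)$ meets it. So $F^M(\sigma)$ has a stable or unstable subarc $\sigma'$ within $2D+1$ of $x'$. This subarc misses $Z$, and it is not stable because $F^{-M}(\sigma')\subset\sigma$. This proves (1).

For (2), note that $F^{t'-t-M}(\sigma')$ is disjoint from $\tau$, and apply Proposition~\ref{prop:speed}.
\end{proof}

For $m\geq1$, let $\theta_m$ be the infimum of the numbers $\theta>0$ with the following property: for every primitive $a\in L$, every translate of $\theta K$ contains points of $L$ on at least $m$ lines parallel to $a$.

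\begin{proposition}\label{prop:blocks}
There is a uniform constant $C_2$ such that for all large $L$,
\[ \frac1{|f_L|}\leq\sup_{m\geq1}\frac{\theta_m+C_2}{m+1}. \]
\end{proposition}

\begin{proof}
Suppose that $i<N$ and that $\Gamma_i^t$ contains an unstable arc. Let $m\geq1$ be maximal such that $\gamma_{i+1},\dots,\gamma_{i+m}$ are isotopic. Put $j=i+m$, and let $\pm a\in L$ be the homology class of these curves. Let
\[ t'=t+M+\lceil\theta_m+C_0\rceil+1. \]
We claim that $\Gamma_j^{t'}$ contains no stable arc.

Take $\sigma\subset\Gamma_i^{t+M}$ as in Lemma~\ref{lem:avoid}(1), and let $\sigma^+=F^{t'-t-M}(\sigma)$. This arc meets no line of $\Gamma_{i+1}^{t'}$. For $i<k<j$, the curves $\gamma_k$ and $\gamma_{k+1}$ are disjoint and isotopic, so the lines of $\Gamma_k^{t'}$ and $\Gamma_{k+1}^{t'}$ alternate. A connected set therefore meets at most one more line of the second family than of the first. By induction, $\sigma^+$ meets at most $m-1$ lines of $\Gamma_j^{t'}$.

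Suppose that $\tau\subset\Gamma_j^{t'}$ is stable, and pick $x\in\sigma$ and $y\in\tau$. There are $m$ vectors $b\in L$, distinct modulo $\ZZ a$, with $\|y+b-x\|\leq\theta_m+1$. By Proposition~\ref{prop:speed}, $\sigma^+$ meets each of the arcs $\tau+b$. These lie on $m$ different lines of $\Gamma_j^{t'}$, a contradiction. This proves the claim. By Lemma~\ref{lem:dichotomy}, every point of $\Gamma_j^{t'}$ is then within $D$ of an unstable arc in $\Gamma_j^{t'}$.

Suppose now that $j<N$. Fix a uniform integer $C'$ with $C'\geq\|z\|+C_1$ for all $z\in B_{2D}$. Since $\gamma_{j+1}$ is not isotopic to $\gamma_j$, there is a point in $\Gamma_j^{t'}\cap\Gamma_{j+1}^{t'+C'}$. Within $D$ of this point lie an unstable arc in $\Gamma_j^{t'}$ and a stable or unstable arc in $\Gamma_{j+1}^{t'+C'}$. By Lemma~\ref{lem:avoid}(2), the latter is unstable.

We have thus carried an unstable arc across $m+1$ edges of the path in time at most $\theta_m+C_2$, with $C_2$ uniform. If instead $j=N$, we have carried it across the last $m$ edges in no more than this time.

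Let $\Theta$ be the supremum in the statement. Take a geodesic from a fixed curve $\gamma_0=\alpha$ to $\gamma_N=f_L^{-n}(\alpha)$. By Lemma~\ref{lem:ends}, $\Gamma_0^{t_\alpha}$ contains an unstable arc. Repeating the step above, we find an unstable arc in $\Gamma_N^t$ for some $t\leq t_\alpha+(N+1)\Theta$. By Lemma~\ref{lem:ends} again, $t-n>-t_\alpha$. Therefore
\[ n<2t_\alpha+\big(d^\dagger(\alpha,f_L^{-n}\alpha)+1\big)\Theta. \]
Dividing by $n$ and letting $n\to\infty$ gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The first inequality is Lemma~\ref{lem:upper} applied to $f_L$. For the second, put $\kappa=w^2/(2A)$. This quantity is unchanged when $K$ is scaled or translated. Proposition~\ref{prop:lines}, applied in a basis of $L$, gives
\begin{equation}\label{eq:theta}
\theta_m\leq\frac{m+\kappa}w.
\end{equation}
Hence
\[ \frac{\theta_m+C_2}{m+1}\leq\frac{m-1}{m+1}\cdot\frac1w+\frac2{m+1}\left(\frac1{2w}+\frac w{4A}+\frac{C_2}2\right). \]
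The right-hand side is a convex combination of the two terms in the theorem, with $C=C_2/2$. So Proposition~\ref{prop:blocks} proves the inequality for large $L$. There are finitely many other subgroups $L$, and $|f_L|>0$ for each of them by \cite[Theorem~1.3]{BHMMW}. We enlarge $C$ to cover these.

Finally, suppose $A\geq(\frac12+\epsilon)w^2$. Then
\[ \frac1{2w}+\frac w{4A}\leq\frac1w-\frac{\epsilon}{(1+2\epsilon)w}. \]
Since $w\to0$ as the index grows, the maximum equals $1/w$ for all but finitely many such $L$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) The body $K$ contains a translate of the segment from $0$ to $\delta a$, for some $\delta>0$. A linear form that is integral on $L_n$ and non-zero on $a$ therefore gives width at least $\delta$. The forms that vanish on $a$ are the integer multiples of $\det(a,\cdot)/n$. So $w(f_{L_n})=w_a/n$ for large $n$. Then $A/w^2$ grows linearly in $n$, and Theorem~\ref{thm:main} applies.

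(2) Let $K_0$ be the translate of $K$ centred at $0$. Then $w$ is twice the first minimum of $K_0^\circ$ with respect to the lattice dual to $L$. Minkowski's theorem gives $w^2\Area K_0^\circ\leq16/[\ZZ^2:L]$. So for all $L$,
\[ \frac A{w^2}\geq\frac{\Area K_0\cdot\Area K_0^\circ}{16}\geq\frac12. \]
Thus $1/w\leq1/|f_L|\leq1/w+C$, and the ratio tends to $1$. If $K$ is not a parallelogram, the middle term above is a constant greater than $\frac12$, and the last part of Theorem~\ref{thm:main} applies.

(3) By \eqref{eq:FTM} we have $\kappa\leq\frac43$. So \eqref{eq:theta} gives $\theta_m/(m+1)\leq10/(9w)$ for $m\geq2$. The same bound holds for $m=1$, since $\theta_1\leq(1+2/\sqrt3)/w$ by Hurkens' theorem. Now apply Proposition~\ref{prop:blocks}.
\end{proof}

\section{Optimality}\label{sec:optimal}

\subsection{Proof of Theorem~\ref{thm:area}}
The inequality follows from Lemma~\ref{lem:upper} and \eqref{eq:FTM}. For optimality we need the extremal case of \eqref{eq:FTM}, where Theorem~\ref{thm:main} is not sharp enough.

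Let $K$ be the triangle with vertices $(1,0)$, $(0,1)$ and $(-1,-1)$. It has area $\frac32$ and lattice width $2$. By Theorem~\ref{thm:Kwapisz} there is a lift $F$ with $\rho(F)=K$. Write $f_n=f_{n\ZZ^2}$. After rescaling, $f_n$ is an element of $\Homeo_0(T)$ with rotation set $K/n$.

\begin{proposition}\label{prop:triangle}
There is a constant $C_3$ such that $1/|f_n|\leq n/2+C_3$ for all large $n$.
\end{proposition}

This gives
\[ \frac{\Area\rho(f_n)}{|f_n|^2}\leq\frac3{2n^2}\Big(\frac n2+C_3\Big)^2\longrightarrow\frac38, \]
which proves Theorem~\ref{thm:area}.

To prove the proposition we change coordinates. We have $\|z\|=\max_j\eta_j(z)$, where $\eta_1=z_1+z_2$, $\eta_2=-2z_1+z_2$ and $\eta_3=z_1-2z_2$. Define a linear map $u\colon\RR^2\times\RR\to\RR^3$ by
\[ u(z,t)=\big(t-\eta_1(z),\ t-\eta_2(z),\ t-\eta_3(z)\big). \]
Order $\RR^3$ coordinatewise and put $\one=(1,1,1)$. Then $t'-t\geq\|y-x\|+C_1$ if and only if $u(y,t')\geq u(x,t)+C_1\one$. The lattice $\Lambda=u(\ZZ^2\times\{0\})$ is generated by $(-1,2,-1)$ and $(-1,-1,2)$.

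Fix a large $n$ and a path $\gamma_0,\dots,\gamma_N$ in $\cd(T_{n\ZZ^2})$. Say that $\gamma_i$ is \emph{ripe at $c\in\ZZ^3$ with lag $s$} if some $\Gamma_i^t$ contains an unstable arc through a point $x$ with $u(x,t)\leq nc+s\one$. This depends only on the class of $c$ modulo $\Lambda$, and it persists when $c$ increases.

\begin{claim}\label{claim:chain}
There is a uniform $C_3$ with the following property. Suppose that $i<N$ and that $\gamma_i$ is ripe with lag $s$ at each point of a finite non-empty set $Z\subset\ZZ^3$. Then there are $c^0,\dots,c^q\in\ZZ^3$ such that
\begin{enumerate}
\item $\gamma_{i+1}$ is ripe with lag $s+C_3$ at each $c^k$,
\item consecutive terms are comparable, and $c^q-c^0\in\Lambda\setminus\{0\}$, and
\item no $c^k$ satisfies $c^k\geq c+\one$ with $c\in Z+\Lambda$.
\end{enumerate}
\end{claim}

\begin{proof}
For $z\in\RR^2$, let $\theta(z)$ be the least $t$ such that $u(z,t)\geq nc$ for some $c\in Z+\Lambda$. The function $\theta$ is continuous and $n\ZZ^2$-periodic. Put $U(z)=u(z,\theta(z))/n$. Then $U(z)\geq c$ for some $c\in Z+\Lambda$, but $U(z)$ exceeds no such $c$ strictly in all three coordinates.

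Fix an isotopy $(F_t)_{t\in\RR}$ commuting with $\ZZ^2$, with $F_0=\mathrm{id}$ and $F_{t+1}=F_t\circ F$. Let $C'$ be a constant to be chosen. On the annulus $\gamma_{i+1}\times\RR$, consider the function
\[ (x,t)\longmapsto t-\theta(F_tx)-s-C'. \]
It tends to $-\infty$ at one end and to $+\infty$ at the other. Taking a regular level set of a smooth approximation, we find an essential loop along which it has absolute value less than $1$. Lift this loop to a path $(x_\xi,t_\xi)$, $\xi\in[0,1]$, and put $z_\xi=F_{t_\xi}(x_\xi)$. Then $z_1-z_0\in n\ZZ^2\setminus\{0\}$, so $U(z_1)-U(z_0)\in\Lambda\setminus\{0\}$.

Fix $\xi$ and let $t'=\lfloor t_\xi\rfloor$. The set $\Gamma_{i+1}^{t'}$ passes uniformly close to $z_\xi$. So it contains a stable or unstable arc $\tau$ with a point $y$ such that each coordinate of
\[ u(y,t')-nU(z_\xi)-(s+C')\one \]
is at most $C''$ in absolute value. Here $C''$ is uniform and independent of $C'$. Choose $C'=C_1+C''$. Then $u(y,t')\geq nc+(s+C_1)\one$ for some $c\in Z+\Lambda$, and Lemma~\ref{lem:avoid}(2) shows that $\tau$ is not stable. Hence $\gamma_{i+1}$ is ripe with lag $s+C'+C''$ at the point $\lceil U(z_\xi)\rceil$, where each coordinate is rounded up.

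These points satisfy (3), since $\lceil U\rceil\geq c+\one$ would force $U$ to exceed $c$ strictly in all coordinates. For $\xi'$ near $\xi$ we have $\lceil U(z_{\xi'})\rceil\geq\lceil U(z_\xi)\rceil$. As $[0,1]$ is connected, finitely many of the points form a sequence as in (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triangle}]
Call $c_1+c_2+c_3$ the \emph{height} of $c\in\ZZ^3$. There are three classes modulo $\Lambda$ at each height. For any $c$, the points $c+e_1$, $c+e_2$, $c+e_3$ represent the three classes at the next height.

Consider the graph on the points of two consecutive heights in which comparable points are joined. Its quotient by $\Lambda$ is the complete bipartite graph $K_{3,3}$. A sequence satisfying (2) that stays in these two heights projects to a closed path in $K_{3,3}$ that cannot lie in a tree. So it visits at least two classes at each of the two heights.

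Suppose that $\gamma_i$ is ripe at a point of height $h$. Apply Claim~\ref{claim:chain} with $Z$ equal to this point. By (3), all the $c^k$ have height at most $h+3$. If one of them has height at most $h+1$, then $\gamma_{i+1}$ is ripe at all points of height $h+2$. Otherwise the sequence stays in heights $h+2$ and $h+3$. In both cases, $\gamma_{i+1}$ is ripe at two inequivalent points of height $h+2$.

Now apply the claim to $\gamma_{i+1}$, with $Z$ consisting of these two points. By (3), the new sequence has heights at most $h+5$ and visits at most one class of height $h+5$. It therefore cannot stay in heights $h+4$ and $h+5$. So $\gamma_{i+2}$ is ripe at a point of height $h+3$. Each of these two steps increases the lag by $C_3$.

Take a geodesic from a fixed curve $\gamma_0=\alpha$ to $\gamma_N=f_n^{-m}(\alpha)$. By Lemma~\ref{lem:ends}, $\gamma_0$ is ripe at $0$ with some lag $s_0$ independent of $m$. So $\gamma_N$ is ripe at a point of height at most $3(N+1)/2$, with lag $s_0+NC_3$. The coordinates of $u(x,t)$ sum to $3t$. Hence $\Gamma_N^t$ contains an unstable arc for some
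\[ t\leq n(N+1)/2+s_0+NC_3. \]
By Lemma~\ref{lem:ends}, $t>m-t_\alpha$. Dividing by $m$ and letting $m\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:half}}

\begin{construction}
Fix $0<\delta<1/(2k)$. Let $\psi\colon\RR/\ZZ\to[-1,1]$ be continuous, surjective and supported in $(-\delta,\delta)$. Let $f=V\circ W$, where
\[ W(x,y)=\big(x+\psi(y)/k,\ y\big),\qquad V(x,y)=\big(x,\ y+\psi(x)/k\big). \]
\end{construction}

The map $f$ is within $\sqrt2/k$ of the identity. If $\psi(y)=\pm1$, then the $W$-orbit of $(1/(2k),y)$ avoids the support of $V$. It is therefore an $f$-orbit with rotation vector $(\pm1/k,0)$. In the same way we obtain the vectors $(0,\pm1/k)$. So $w(f)\geq2/k$.

Let $\alpha=\{y=\frac12\}$ and $\beta=\{x=\frac12\}$. Outside the union of the two annuli $\{|y|<\delta\}$ and $\{|x|<\delta\}$, the map $f$ is the identity.

Consider a point of $\beta$ in the first annulus. Its second coordinate cannot change until $W$ has been applied at least $(\frac12-\delta)k$ times. It then needs at least $(\frac12-\delta)k$ applications of $V$ to reach $\alpha$. At most one iterate of $f$ counts towards both stages, so this takes at least $(1-2\delta)k-1>k-2$ iterates.

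Hence, for $j=k-2$, the curve $f^j(\beta)$ meets $\alpha$ only at $(\frac12,\frac12)$, where they cross. By the same argument, $f^j(\alpha)$ is adjacent to $\beta$. So $\alpha$, $f^j(\beta)$, $f^{2j}(\alpha)$ is a path in $\cd(T)$, and $|f|\leq1/j$. \qed

\end{document}
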